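\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Ue}{{\rm U}^{\rm ext}_q}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\qin}{q^{-1}}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Drinfeld polynomials for twisted $q$-Yangians\\
from a determinant formula}
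\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gow and Molev which classifies
the finite-dimensional irreducible representations of the twisted
$q$-Yangian associated with $\spa_{2n}$. For $\spa_2$, a product of
lowering and raising operators acts on the highest vector by an explicit
determinant. In a finite-dimensional representation this determinant
vanishes, and a linear relation between its columns is the Drinfeld
polynomial. The conditions at the other simple roots follow from the
same case. The proof uses no Poincar\'e--Birkhoff--Witt basis, no
irreducibility theorem for tensor products and no earlier
classification theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Finite-dimensional irreducible representations of Yangians and quantum
affine algebras are described by tuples of polynomials, one for each
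simple root. This description is due to Drinfeld~\cite{d} for the
Yangians, where the rank one case goes back to Tarasov~\cite{t1,t2},
and to Chari and Pressley~\cite{cp,cpb} for the quantum affine algebras.
The twisted Yangians of Olshanski~\cite{o} are coideal subalgebras of
the Yangian for $\gl_N$, and Molev~\cite{m} obtained a similar
description for them. Their $q$-analogues were constructed by Molev,
Ragoucy and Sorba~\cite{mrs}.

For the symplectic twisted $q$-Yangian $\Y'_q(\spa_{2n})$ the
classification was proved by Gow and Molev~\cite{gm}, and we know of no
other proof. They set up the highest weight theory by means of
Poincar\'e--Birkhoff--Witt theorems. They then apply Tarasov's method
twice, to $\U_q(\wh\gl_2)$ and to $\Y'_q(\spa_2)$. Each time the highest
weight is shown to be rational, its zeros and poles are suitably
ordered, and the corresponding tensor product of evaluation modules is
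proved to be irreducible by an analysis of its singular vectors and
those of its dual. The existence of the representations is derived
from properties of a particular Gelfand--Tsetlin vector.

In this paper we prove the same classification
(Proposition~\ref{prop:hw} and Theorem~\ref{thm:main}) by a more direct
route. Let $\xi$ be a highest vector for $\Y'_q(\spa_2)$ with the
highest weight $(\mu(u);\bar\mu(u))$, and write $\br{u}=u+u^{-1}$.
We show that, up to an explicit nonzero factor,
\[
\big(s_{11}^{(0)}\big)^k\,s_{22}(u_1)\cdots s_{22}(u_k)\,\xi
\quad\text{equals}\quad
\det\Big[\mu(u_i)\br{qu_i}^{j-1}
-\bar\mu(u_i^{-1})\br{\qin u_i}^{j-1}\Big]_{i,j=1}^k\,\xi.
\]
In a finite-dimensional representation the left hand side is zero for
large $k$. The columns are then linearly dependent, which means that
\[
\mu(u)\,p\big(\br{qu}\big)=\bar\mu(u^{-1})\,p\big(\br{\qin u}\big)
\]
for a nonzero polynomial $p$. This is the required condition, including
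the symmetry of the Drinfeld polynomial and the parity of its degree.
The condition for the quantum affine algebra of $\gl_2$ follows by
restricting to $\Y'_q(\spa_2)$ after a shift of the spectral parameter.
The highest weight theory needs only one reordering lemma, and
existence needs only the weights of exterior powers.

The calculation behind the determinant belongs to the algebraic Bethe
ansatz for the reflection equation, due to Sklyanin~\cite{s}; powers of
a raising operator are applied to Bethe vectors of the periodic chain
in, for instance, \cite{de}. Determinants of this shape are known as
partial domain wall partition functions; see Kostov~\cite{k} and Foda
and Wheeler~\cite{fw}. The closest one is the formula of Foda and
Zarembo~\cite{fz} for the rational six-vertex model with a reflecting
end, which extends that of Tsuchiya~\cite{ts}. We prove the identity we
need for an arbitrary highest weight, and have not seen it used for
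classification. The idea of extracting the Drinfeld polynomial from one
vanishing vector is that of \cite{cp}, recently carried out for
$\Y(\sll_2)$ by Gradov and Ilin~\cite{gi}. Those arguments work in
Drinfeld's current presentations of the untwisted algebras.

We keep from \cite{gm} the notion of highest weight, the reduction to
rank one (Lemma~\ref{lem:levi}) and the use of tensor products for
existence. Lemma~\ref{lem:order} is a coarse form of the spanning
arguments in \cite{gm,mrs}. The facts quoted without proof are the
reflection equation, the coproduct, the evaluation homomorphism and the
existence of the $q$-exterior powers. The longer argument of \cite{gm}
also identifies the irreducible $\Y'_q(\spa_2)$-modules with tensor
products of evaluation modules. We do not reprove that additional result.

\section{Quantum affine algebra and twisted $q$-Yangian}

We recall the algebras and the relations to be used. Throughout, $q$ is
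a nonzero complex number which is not a root of unity, and
\[
h=\qin-q,\qquad [k]=\frac{q^k-q^{-k}}{q-\qin},\qquad \br{u}=u+u^{-1}.
\]
The symbol $\delta_{i<j}$ is $1$ if $i<j$ and $0$ otherwise.

\subsection{Quantum affine algebra}

Let $T(u)$ and $\ol T(u)$ be $N\times N$ matrices with the entries
\[
t_{ij}(u)=\sum_{r\geqslant0}t_{ij}^{(r)}u^{-r},\qquad
\bar t_{ij}(u)=\sum_{r\geqslant0}\bar t_{ij}^{\,(r)}u^{r},
\]
whose coefficients lie in an associative algebra. We call them an
\emph{$RTT$ pair} if $t_{ij}^{(0)}=\bar t_{ji}^{\,(0)}=0$ for $i<j$ and
\begin{multline}\label{rtt}
(q^{-\delta_{ij}}u-q^{\delta_{ij}}v)\,l_{ia}(u)m_{jb}(v)
+h\,(u\delta_{j<i}+v\delta_{i<j})\,l_{ja}(u)m_{ib}(v)\\
=(q^{-\delta_{ab}}u-q^{\delta_{ab}}v)\,m_{jb}(v)l_{ia}(u)
+h\,(u\delta_{a<b}+v\delta_{b<a})\,m_{ja}(v)l_{ib}(u)
\end{multline}
for all four choices $l,m\in\{t,\bar t\,\}$. These are the relations
$R(u,v)L_1(u)M_2(v)=M_2(v)L_1(u)R(u,v)$ for the trigonometric
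$R$-matrix. The two mixed choices are equivalent, and usually only one
is listed. Putting $a=i$ and taking the coefficient of $u$ for $l=t$,
or of $u^0$ for $l=\bar t$, we get
\begin{equation}\label{tcartan}
t_{ii}^{(0)}m_{jb}(v)=q^{\delta_{ij}-\delta_{ib}}m_{jb}(v)\,t_{ii}^{(0)},
\qquad
\bar t_{ii}^{\,(0)}m_{jb}(v)
=q^{\delta_{ib}-\delta_{ij}}m_{jb}(v)\,\bar t_{ii}^{\,(0)}.
\end{equation}

The extended quantum affine algebra $\Ue(\wh\gl_N)$ is generated by the
coefficients of an $RTT$ pair and the inverses of all $t_{ii}^{(0)}$ and
$\bar t_{ii}^{\,(0)}$, with no further relations. It acts on tensor
products by the coproduct $l_{ij}(u)\mapsto\sum_k l_{ik}(u)\ot l_{kj}(u)$.

We need two standard families of its modules. First, for an invertible
diagonal matrix $D$ and an invertible series $g(u)\in\CC[[u^{-1}]]$ there
is the one-dimensional module
\begin{equation}\label{onedim}
T(u)\mapsto g(u)D,\qquad \ol T(u)\mapsto D.
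\end{equation}
Second, let $T$ and $\ol T$ be the generator matrices of $\U_q(\gl_N)$.
The $q$-exterior power $\Lambda^m$ is a $\U_q(\gl_N)$-module with a basis
$\zeta_I$ labelled by the $m$-element subsets $I\subset\{1,\dots,N\}$.
The element $t_{aa}=\bar t_{aa}^{\,-1}$ acts on $\zeta_I$ by $q$ if
$a\in I$ and by $1$ otherwise. For $c\in\CC^\times$, the evaluation
homomorphism makes $\Lambda^m$ a module over $\Ue(\wh\gl_N)$ in which
$T(u)$ and $\ol T(u)$ act as the expansions of
\begin{equation}\label{eval}
\frac{\ol T+cu\,T}{1+cu}
\end{equation}
in $u^{-1}$ and $u$, respectively; see \cite{j}, \cite[Ch.~10, 12]{cpb}.

\subsection{Twisted $q$-Yangian $\Y'_q(\spa_{2n})$}

Let $N=2n$ and $G=[g_{ab}]=\sum_{k=1}^n(qE_{2k-1,2k}-E_{2k,2k-1})$.
Given any $RTT$ pair, define the matrices
\begin{equation}\label{sdef}
S(u)=T(u)\,G\,\ol T(u^{-1})^t,\qquad
\ol S(u)=\ol T(u)\,G\,T(u^{-1})^t.
\end{equation}
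Their entries $s_{ij}(u)$ and $\bar s_{ij}(u)$ are power series in
$u^{-1}$ and $u$, respectively. They satisfy the reflection equation
\begin{multline}\label{refl}
(q^{-\delta_{ij}}u-q^{\delta_{ij}}v)\,\alpha_{ijab}
+h\,(u\delta_{j<i}+v\delta_{i<j})\,\alpha_{jiab}\\
=(q^{-\delta_{ab}}u-q^{\delta_{ab}}v)\,\beta_{jiba}
+h\,(u\delta_{a<b}+v\delta_{b<a})\,\beta_{jiab},
\end{multline}
where $x,y\in\{s,\bar s\}$,
\[
\alpha_{ijab}=(q^{-\delta_{aj}}-q^{\delta_{aj}}uv)\,x_{ia}(u)y_{jb}(v)
+h\,(\delta_{j<a}+uv\,\delta_{a<j})\,x_{ij}(u)y_{ab}(v),
\]
and $\beta_{ijab}$ is obtained from $\alpha_{ijab}$ by interchanging
$x(u)$ and $y(v)$. This is the basic identity of \cite[Sec.~3]{mrs}.
Its derivation uses only \eqref{rtt} and the fact that $G$ is a solution
of \eqref{refl}, so it applies to all four choices of $x$ and $y$.

Now put $v=u^{-1}$ in \eqref{rtt} with $\{l,m\}=\{t,\bar t\,\}$, multiply
by $g_{ab}$ and sum over $a,b$. Since
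\[
(u-u^{-1})\,g_{ba}+h\,(u\delta_{a<b}+u^{-1}\delta_{b<a})\,g_{ab}
=(\qin u^{-1}-qu)\,g_{ab},
\]
we obtain, for $\{x,y\}=\{s,\bar s\}$, the symmetry relation
\begin{equation}\label{sym}
(q^{-\delta_{ij}}u-q^{\delta_{ij}}u^{-1})\,x_{ij}(u)
+h\,(u\delta_{j<i}+u^{-1}\delta_{i<j})\,x_{ji}(u)
=(\qin u^{-1}-qu)\,y_{ji}(u^{-1}).
\end{equation}
The constant terms of $T(u)$ and $\ol T(u)$ are triangular, so that
\begin{equation}\label{tri}
s^{(0)}_{2i,2a-1}=0\quad\text{for } i<a,\qquad
\bar s^{(0)}_{2i,2a-1}=0\quad\text{for } i>a.
\end{equation}
Set $K_i=q\,t^{(0)}_{2i-1,2i-1}\bar t^{\,(0)}_{2i,2i}$ and
$w_i(k)=\delta_{k,2i-1}-\delta_{k,2i}$. Triangularity and
\eqref{tcartan} give
\begin{equation}\label{cartan}
K_i=s^{(0)}_{2i-1,2i}=-q\,\bar s^{(0)}_{2i,2i-1},\qquad
K_i\,x_{kl}(u)=q^{w_i(k)+w_i(l)}\,x_{kl}(u)\,K_i
\end{equation}
for $x\in\{s,\bar s\}$.

The \emph{twisted $q$-Yangian} $\Y'_q(\spa_{2n})$ is the subalgebra of
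$\Ue(\wh\gl_{2n})$ generated by the coefficients of all $s_{ij}(u)$ and
by $K_1^{-1},\dots,K_n^{-1}$.

Fix any function $w:\{1,\dots,2n\}\to\ZZ$, and let $\Sc_d$ be the span
of the coefficients of the $s_{ij}(u)$ with $w(i)+w(j)=d$. By
\eqref{sym}, it contains the coefficients of the corresponding
$\bar s_{ij}(u)$. Also by \eqref{sym}, it is spanned by the coefficients
of those $s_{ij}(u)$ and $\bar s_{ij}(u)$ for which, in addition,
$w(i)\leqslant w(j)$.

\begin{lemma}\label{lem:order}
If $d>d'$, then
$\Sc_d\,\Sc_{d'}\subset\sum_{r>0}\Sc_{d-r}\,\Sc_{d'+r}$.
\end{lemma}

\begin{proof}
It is enough to consider a product $x_{ia}(u)y_{jb}(v)$ with
$w(i)\leqslant w(a)$, $w(j)\leqslant w(b)$ and
$w(i)+w(a)=d>d'=w(j)+w(b)$. Then $w(j)<w(i)$ or $w(b)<w(a)$.

If $w(j)<w(i)$, use \eqref{refl}. In each of the other products occurring
there, the right factor has the pair of indices $\{i,a\}$, $\{a,b\}$ or
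$\{i,b\}$. If $w(b)<w(a)$, use \eqref{refl} with $(x,u,i,a)$ and
$(y,v,j,b)$ interchanged. The other right factors then have the indices
$\{i,a\}$, $\{a,b\}$ or $\{j,a\}$. In both cases the sum of the values
of $w$ on each listed pair exceeds $d'$. So $x_{ia}(u)y_{jb}(v)$,
multiplied by a nonzero polynomial in $u,v$, vanishes modulo
$\sum_{r>0}\Sc_{d-r}\Sc_{d'+r}$. The polynomial can be cancelled, because
a nonzero polynomial does not annihilate a nonzero power series with
coefficients in a vector space.
\end{proof}

\section{Representations of the twisted $q$-Yangian}

We first describe the highest weight representations. The determinant
formula is proved in Sec.~\ref{sec:sp2}, and the remaining two subsections
deduce the classification from it.

\subsection{Highest weight representations}

Put $\vs(2i-1)=2i-1$ and $\vs(2i)=-(2i-1)$ for $i=1,\dots,n$.

\begin{definition}
A nonzero vector $\xi$ in a $\Y'_q(\spa_{2n})$-module is a
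\emph{highest vector} if $s_{kl}(u)\xi=0$ whenever $\vs(k)+\vs(l)>0$, and
\[
s_{2i,2i-1}(u)\,\xi=\mu_i(u)\,\xi,\qquad
\bar s_{2i,2i-1}(u)\,\xi=\bar\mu_i(u)\,\xi,\qquad i=1,\dots,n,
\]
for some $\mu_i(u)\in\CC[[u^{-1}]]$ and $\bar\mu_i(u)\in\CC[[u]]$.
A module generated by such a vector is a \emph{highest weight
representation}, and the pair of $n$-tuples $(\mu(u);\bar\mu(u))$ is its
\emph{highest weight}.
\end{definition}

Since $K_i$ is invertible, \eqref{cartan} shows that the constant terms
$\bar\mu_i^{(0)}$ are nonzero. We assume this of all highest weights below.

\begin{lemma}\label{lem:levi}
Let $V$ be a $\Y'_q(\spa_{2n})$-module, and let $V^+$ be the subspace
annihilated by all $s_{ab}(u)$ with $a$ and $b$ odd. The entries of the
$n\times n$ matrices $[s_{2i,2a-1}(u)]$ and $[\bar s_{2i,2a-1}(u)]$
preserve $V^+$, and these matrices form an $RTT$ pair on $V^+$.
\end{lemma}

\begin{proof}
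Lemma~\ref{lem:order} with $w(k)=(-1)^{k-1}$ gives
$\Sc_2\Sc_0\subset\Sc_0\Sc_2$, so $V^+$ is preserved. Take $i,j$ even and
$a,b$ odd in \eqref{refl}. The second summand of each $\alpha$ and
$\beta$ annihilates $V^+$, and the first summands have the common factor
$1-uv$. Cancelling it we get \eqref{rtt}. The triangularity is \eqref{tri}.
\end{proof}

\begin{prop}\label{prop:hw}
Every finite-dimensional irreducible $\Y'_q(\spa_{2n})$-module is a highest
weight representation. An irreducible highest weight representation is
determined up to isomorphism by its highest weight, and its highest
vector is unique up to a scalar.
\end{prop}

\begin{proof}
Take $w=\vs$ and $H=K_1K_2^3\cdots K_n^{2n-1}$. By \eqref{cartan},
$Hs=q^dsH$ for $s\in\Sc_d$.

Let $V$ be finite-dimensional and irreducible, and let $V^0\subset V^+$ be
the subspace annihilated by all $\Sc_d$ with $d>0$. Choose an eigenvalue
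$\lambda$ of $H$ such that no $q^d\lambda$ with $d>0$ is an eigenvalue.
Its eigenvectors lie in $V^0$, so $V^0\ne0$. By Lemma~\ref{lem:order},
$\Sc_0$ preserves $V^0$. Apply \eqref{rtt} with $a=i\leqslant j=b$ to the
pair in Lemma~\ref{lem:levi}. The terms containing $h$ occur only for
$i<j$, and then they annihilate $V^0$ because $\vs(2i)+\vs(2j-1)>0$.
Hence the coefficients of all $s_{2i,2i-1}(u)$ and $\bar s_{2i,2i-1}(u)$
commute on $V^0$. A common eigenvector is a highest vector, and it
generates $V$.

Now fix the highest weight of some highest weight representation. Let $M$
be the universal module generated by a highest vector $\xi$ of this weight.
Moving the $K_i^{-1}$ to the right, we see that $M$ is spanned by the
subspaces $\Sc_{d_1}\cdots\Sc_{d_m}\xi$. If $d_k>d_{k+1}$, then
Lemma~\ref{lem:order} replaces this product by products of the same
length with lexicographically larger sequences $(d_m,\dots,d_1)$. Only
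finitely many $\Sc_d$ are nonzero, so the process stops, and we may assume
$d_1\leqslant\dots\leqslant d_m$. We have $\Sc_d\,\xi=0$ for $d>0$.
Also $\Sc_0\,\xi\subset\CC\xi$, since $\Sc_0$ is spanned by the
coefficients of the $s_{2i,2i-1}(u)$ and $\bar s_{2i,2i-1}(u)$. Therefore
\[
M=\CC\xi\oplus\bigoplus_{d<0}M_d,
\]
where $H\xi=\lambda\xi$ for some $\lambda\ne0$ and $H$ acts on $M_d$ by
$q^d\lambda$. Every proper submodule lies in $\bigoplus_{d<0}M_d$, so $M$
has a unique irreducible quotient. Any highest vector of this quotient
is an eigenvector of $H$, with an eigenvalue $q^d\lambda$ for some
$d\leqslant0$. It generates the quotient, so $\lambda=q^{d+d'}\lambda$ for
some $d'\leqslant 0$. Thus $d=0$, and the vector is proportional to $\xi$.
\end{proof}

We write $V(\mu(u);\bar\mu(u))$ for the irreducible highest weight
representation. It is shown in \cite{gm} to exist for every highest
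weight. We will not use this fact, as the finite-dimensional ones will
be constructed directly.

\subsection{Representations of $\Y'_q(\spa_2)$}\label{sec:sp2}

In this subsection $V$ is a finite-dimensional vector space, and $S(u)$,
$\ol S(u)$ are any $2\times2$ matrices of operator series on $V$ satisfying
\eqref{refl}, \eqref{sym} and \eqref{cartan}. We suppose that a nonzero
vector $\xi\in V$ satisfies
\begin{equation}\label{hv}
s_{11}(u)\xi=0,\qquad s_{21}(u)\xi=\mu(u)\xi,\qquad
\bar s_{21}(u)\xi=\bar\mu(u)\xi,\qquad \bar\mu^{(0)}\ne0.
\end{equation}
Write $e=s_{11}^{(0)}$ and $K=K_1$. Then $e\xi=0$ and $K\xi=\kappa\xi$
with $\kappa=-q\bar\mu^{(0)}\ne0$.

Let $u_1,u_2,\dots$ be finitely many independent variables, and let $\KK$
be the field of fractions of the ring of power series in their inverses.
We call the elements $u_j^{\pm1}$ \emph{points}. For $z=u_j^{-1}$ we let
$s_{ab}(z)$ and $\mu(z)$ stand for $\bar s_{ab}(u_j^{-1})$ and
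$\bar\mu(u_j^{-1})$. Then $s_{ab}(z)$ is an operator on $V\ot\KK$ for every
point $z$. With this convention \eqref{sym} holds with $x=y=s$ at every
point $u$, and \eqref{refl} holds with $x=y=s$ for any points $u,v$ with
$v\ne u^{\pm1}$. Set
\[
A(z)=\frac{s_{21}(z)}{z-z^{-1}},\qquad
B(z)=\frac{s_{22}(z)}{qz-\qin z^{-1}},\qquad
\theta(t,z)=\frac{qt-\qin z}{t-z}.
\]

\begin{lemma}\label{lem:rel}
For points $u,v$ with $v\ne u^{\pm1}$ we have $B(u^{-1})=B(u)$,
$B(u)B(v)=B(v)B(u)$, $KB(u)=q^{-2}B(u)K$, and
\begin{align}
\label{eB}
[e,B(u)]&=hK\big(A(u)+A(u^{-1})\big),\\
\label{AB}
A(v)B(u)&=\theta(v,u)\,\theta(v,u^{-1})\,B(u)A(v)
+\theta(v,v^{-1})\,B(v)\sum_{t=u^{\pm1}}\frac{(q-\qin)\,v}{t-v}\,A(t).
\end{align}
\end{lemma}

\begin{proof}
The first three relations are \eqref{sym}, \eqref{refl} and
\eqref{cartan} with all matrix indices equal to $2$.
Relation \eqref{sym} with $(i,j)=(1,2)$ reads
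\begin{equation}\label{s12}
s_{12}(u)=(qu-\qin u^{-1})A(u^{-1})-hu^{-1}A(u).
\end{equation}
Take $(i,j,a,b)=(1,2,1,2)$ in \eqref{refl}, with $x(u)$ the series $s(u)$
in $u^{-1}$. The coefficient of $u^2$ gives
\[
[e,s_{22}(v)]=h\big(Ks_{12}(v)+q\,s_{21}(v)K\big).
\]
Here $K$ commutes with $s_{21}(v)$, and \eqref{s12} shows that
$s_{12}(v)+qs_{21}(v)$ equals $(qv-\qin v^{-1})(A(v)+A(v^{-1}))$.
This proves \eqref{eB}.

For $(i,j,a,b)=(2,2,2,1)$, relation \eqref{refl} is
\begin{multline*}
(u-v)(1-uv)\,s_{21}(v)s_{22}(u)
=(\qin u-qv)(\qin-quv)\,s_{22}(u)s_{21}(v)\\
{}-hv\,s_{22}(v)\big[(\qin-quv)\,s_{21}(u)+u(u-v)\,s_{12}(u)\big].
\end{multline*}
By \eqref{s12}, the expression in square brackets equals
\[
(qu-\qin u^{-1})\big((1-uv)A(u)+u(u-v)A(u^{-1})\big).
\]
Dividing by $(u-v)(1-uv)(qu-\qin u^{-1})(v-v^{-1})$ we get \eqref{AB}.
\end{proof}

Let $Z$ be a set of $m$ points, and put
$\theta_z=\prod_{z'\in Z\setminus\{z\}}\theta(z,z')$ for $z\in Z$.
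The partial fraction expansion in a variable $t$, and its value at $t=0$,
give
\begin{equation}\label{pf}
\prod_{z\in Z}\theta(t,z)=q^m+\sum_{z\in Z}\frac{(q-\qin)\,z}{t-z}\,\theta_z,
\qquad\qquad \sum_{z\in Z}\theta_z=[m].
\end{equation}
We abbreviate $B_j=B(u_j)$, and a hat marks an omitted factor.

\begin{lemma}\label{lem:bethe}
For $k\geqslant1$ we have
\[
[e,B_1\cdots B_k]=h\,q^{2-2k}\sum_{j=1}^k\,\sum_{z=u_j^{\pm1}}
\Big(\prod_{i\ne j}\theta(z,u_i)\,\theta(z,u_i^{-1})\Big)\,
B_1\cdots\wh B_j\cdots B_k\,K A(z).
\]
\end{lemma}

\begin{proof}
The case $k=1$ is \eqref{eB}. For the induction step write
\[
[e,B_1\cdots B_{k+1}]=B_1\cdots B_k\,[e,B_{k+1}]+[e,B_1\cdots B_k]\,B_{k+1}.
\]
In the second summand apply \eqref{AB} to $A(z)B_{k+1}$, and move $K$ past
the new factor $B$, which contributes $q^{-2}$. The first term of
\eqref{AB} yields the required summands with $j\leqslant k$. In the second
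term, $B(z)=B_j$ restores the omitted factor. Hence, with
$Z=\{u_1^{\pm1},\dots,u_k^{\pm1}\}$ and $t=u_{k+1}^{\pm1}$, the total
coefficient of $B_1\cdots B_k\,KA(t)$ is
\[
h+h\,q^{-2k}\sum_{z\in Z}\frac{(q-\qin)\,z}{t-z}\,\theta_z
=h\,q^{-2k}\prod_{z\in Z}\theta(t,z)
\]
by \eqref{pf}. These are the required summands with $j=k+1$.
\end{proof}

Introduce the Laurent series in $u^{-1}$
\[
F_j(u)=\frac{\mu(u)\,\br{qu}^j-\bar\mu(u^{-1})\,\br{\qin u}^j}{u-u^{-1}},
\qquad j\geqslant0.
\]

\begin{prop}\label{prop:det}
For $k\geqslant 1$ we have
\[
e^kB_1\cdots B_k\,\xi=(h\kappa)^k\,q^{k(1-k)}\,[1][2]\cdots[k]\;
\frac{\det\big[F_{j-1}(u_i)\big]_{i,j=1}^k}
{\prod_{i<j}\big(\br{u_j}-\br{u_i}\big)}\;\xi.
\]
\end{prop}

\begin{proof}
We have $A(z)\xi=a(z)\xi$ with $a(z)=\mu(z)/(z-z^{-1})$, and
$F_j(u)=\sum_{z=u^{\pm1}}a(z)\br{qz}^j$. Observe that
\[
\theta(z,t^{-1})=\frac{\br{qz}-\br{qt}}{\br{z}-\br{t}},
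\]
which is symmetric in $z$ and $t$. By linearity of the determinant in its
rows and the Vandermonde formula, the fraction in the proposition equals
\[
D(u_1,\dots,u_k)=\sum_{z_1=u_1^{\pm1}}\cdots\sum_{z_k=u_k^{\pm1}}
a(z_1)\cdots a(z_k)\prod_{i<j}\theta(z_i,z_j^{-1}).
\]
Apply Lemma~\ref{lem:bethe} to $\xi$ and then apply $e^{k-1}$. By induction
on $k$, starting from $D=1$ for $k=0$, it remains to check that
\[
\sum_{j=1}^k\,\sum_{z_j=u_j^{\pm1}}a(z_j)
\Big(\prod_{i\ne j}\theta(z_j,u_i)\,\theta(z_j,u_i^{-1})\Big)
D(u_1,\dots,\wh u_j,\dots,u_k)=[k]\,D(u_1,\dots,u_k).
\]
Expand each $D$ on the left as a sum over the $z_i$ with $i\ne j$, and use
$\{u_i,u_i^{-1}\}=\{z_i,z_i^{-1}\}$. For fixed $z_1,\dots,z_k$ we obtain the
corresponding summand of $D(u_1,\dots,u_k)$ multiplied by
$\sum_j\prod_{i\ne j}\theta(z_j,z_i)$. This sum is $[k]$ by \eqref{pf}.
\end{proof}

\begin{cor}\label{cor:sp2}
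There is a nonzero polynomial $p$ of degree less than $\dim V$ such that
\begin{equation}\label{pcond}
\mu(u)\,p\big(\br{qu}\big)=\bar\mu(u^{-1})\,p\big(\br{\qin u}\big).
\end{equation}
In particular, $\mu^{(0)}\ne0$.
\end{cor}

\begin{proof}
The operator $K$ acts on $B_1\cdots B_k\,\xi$ by $q^{-2k}\kappa$, and these
numbers are distinct for $k=0,\dots,\dim V$. So $B_1\cdots B_k\,\xi=0$ for
some $1\leqslant k\leqslant\dim V$. Proposition~\ref{prop:det} gives
$\det[F_{j-1}(u_i)]=0$. The coefficients of this series are the $k\times k$
minors of the matrix of coefficients of $F_0(u),\dots,F_{k-1}(u)$. Hence
there is a nontrivial relation $\sum_jp_jF_j(u)=0$ with $p_j\in\CC$, and
$p(X)=\sum_jp_jX^j$ satisfies \eqref{pcond}. The leading coefficients in
\eqref{pcond} give $\mu^{(0)}=q^{-2\deg p}\,\bar\mu^{(0)}$.
\end{proof}

\subsection{Representations of $\Ue(\wh\gl_2)$}

The following necessary condition is well known \cite{cp,t2}. We derive it
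from Corollary~\ref{cor:sp2}.

\begin{prop}\label{prop:gl2}
Let $T(u),\ol T(u)$ be a $2\times2$ $RTT$ pair acting on a
finite-dimensional space $V$. Suppose that a nonzero vector $\xi$ satisfies
\[
t_{12}(u)\xi=\bar t_{12}(u)\xi=0,\qquad
t_{ii}(u)\xi=\nu_i(u)\xi,\qquad \bar t_{ii}(u)\xi=\bar\nu_i(u)\xi,
\]
where the four eigenvalues have nonzero constant terms. Then
$\psi(u)=\nu_1(u)/\nu_2(u)$ and $\bar\psi(u)=\bar\nu_1(u)/\bar\nu_2(u)$ are
expansions of the same rational function $C\,P(uq^2)/P(u)$, where $C\ne0$
and $P(u)$ is a polynomial with constant term $1$.
\end{prop}

\begin{proof}
For $c\in\CC^\times$, the matrices $T(cu),\ol T(cu)$ also form an $RTT$ pair.
The matrices \eqref{sdef} built from it satisfy \eqref{hv} with
\[
\mu(u)=-\nu_2(cu)\,\bar\nu_1(cu^{-1}),\qquad
\bar\mu(u^{-1})=-\nu_1(cu)\,\bar\nu_2(cu^{-1}).
\]
Apply Corollary~\ref{cor:sp2}, replace $u$ by $u/c$, rescale the argument
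of $p$ and put $\tau=c^2$. We find that for every $\tau\ne0$ the equation
\begin{equation}\label{tau}
\psi(u)\,p\big(\qin u+\tau qu^{-1}\big)
=\bar\psi(\tau u^{-1})\,p\big(qu+\tau\qin u^{-1}\big)
\end{equation}
has a nonzero polynomial solution $p$ of degree less than $\dim V$. This is
a homogeneous linear system for the coefficients of $p$, with entries
polynomial in $\tau$. Its maximal minors vanish for all $\tau\ne0$, hence
also for $\tau=0$. So there is a nonzero solution for $\tau=0$. Writing
$p(\qin u)$ for this solution as a multiple of $u^rP(u)$ with $P(0)=1$,
we get
\[
\psi(u)=\bar\psi(0)\,q^{2r}\,\frac{P(uq^2)}{P(u)}.
\]
Thus $\psi$ is rational, and so is $\bar\psi$ by \eqref{tau} with $\tau=1$.

We may now read \eqref{tau} as an identity of rational functions. For
$\tau\ne0$ the substitution $u\mapsto\tau u^{-1}$ interchanges the two
arguments of $p$. Hence $\chi=\psi/\bar\psi$ satisfies
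$\chi(u)\chi(\tau u^{-1})=1$ for all $\tau\ne0$, so $\chi$ is the constant
$1$ or $-1$. But $\chi(0)=q^{2r}$ and $q$ is not a root of unity.
Therefore $r=0$ and $\chi=1$.
\end{proof}

\subsection{Classification theorem}

Call a polynomial $P(u)$ \emph{symmetric} if it has even degree and
constant term $1$, and satisfies
$u^{\deg P}P(u^{-1})=q^{-\deg P}P(uq^2)$. For $\deg P=2m$, the last
condition says that $u^{-m}P(qu)$ is invariant under $u\mapsto u^{-1}$.
So the symmetric polynomials are exactly those of the form
\begin{equation}\label{Pp}
P(u)=(\qin u)^m\,p\big(\br{\qin u}\big),\qquad p\text{ monic of degree }m,
\end{equation}
and for them
\begin{equation}\label{ratio}
q^{-\deg P}\,\frac{P(uq^2)}{P(u)}=\frac{p(\br{qu})}{p(\br{\qin u})}.
\end{equation}

Together with Proposition~\ref{prop:hw}, the next theorem is the
classification of \cite[Sec.~4]{gm}.

\begin{thm}\label{thm:main}
The irreducible highest weight representation $V(\mu(u);\bar\mu(u))$ of
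$\Y'_q(\spa_{2n})$ exists and is finite-dimensional if and only if there
are polynomials $P_1(u),\dots,P_n(u)$ with constant term $1$, with $P_1(u)$
symmetric, and nonzero constants $\phi_1,\dots,\phi_n$ such that
\begin{equation}\label{long}
\frac{\bar\mu_1(u^{-1})}{\mu_1(u)}=q^{-\deg P_1}\,\frac{P_1(uq^2)}{P_1(u)}
\end{equation}
and, for $i=2,\dots,n$,
\begin{equation}\label{short}
\frac{\phi_{i-1}\,\mu_{i-1}(u)}{\phi_i\,\mu_i(u)}
=q^{-\deg P_i}\,\frac{P_i(uq^2)}{P_i(u)}
=\frac{\phi_{i-1}\,\bar\mu_{i-1}(u)}{\phi_i\,\bar\mu_i(u)}.
\end{equation}
Here each rational function is expanded in $u^{-1}$ or in $u$ to match
the series it is compared with. The polynomials are unique, and the
$\phi_i$ are unique up to a common factor. Every such tuple of
polynomials occurs.
\end{thm}

\begin{proof}
Suppose that the representation is finite-dimensional, with the highest
vector $\xi$. Corollary~\ref{cor:sp2} applies to the $2\times2$ submatrices
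of $S(u)$ and $\ol S(u)$ with the indices $2i-1,2i$. It shows that all
$\mu_i^{(0)}$ are nonzero. For $i=1$ it gives \eqref{long}, by \eqref{Pp}
and \eqref{ratio}. Next, $\xi$ lies in the subspace $V^+$ of
Lemma~\ref{lem:levi}. Apply Proposition~\ref{prop:gl2} to the submatrices
with the indices $i-1,i$ of the $RTT$ pair in that lemma. This gives
\eqref{short}, once the ratios $\phi_{i-1}/\phi_i$ are chosen to absorb
the constants $C$.

For the converse we use finite-dimensional $\Ue(\wh\gl_{2n})$-modules which
are graded by $\ZZ^{2n}$, so that $t_{ij}(u)$ and $\bar t_{ij}(u)$ have weight
$\ve_i-\ve_j$. Define the \emph{degree} of a weight $\sum_a m_a\ve_a$ to be
$\sum_a m_a\vs(a)$. Call such a module \emph{pointed} if its component of
maximal degree is a line $\CC\zeta$. Then
\[
t_{aa}(u)\zeta=\lambda_a(u)\zeta,\qquad
\bar t_{aa}(u)\zeta=\bar\lambda_a(u)\zeta
\]
for some series $\lambda_a(u),\bar\lambda_a(u)$. A tensor product of pointed
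modules is pointed, and these series multiply. Indeed, for $b\ne a$ one of
the factors of $l_{ab}(u)\ot l_{ba}(u)$ raises the degree, because $\vs$ is
injective.

The series $s_{kl}(u)$ changes the degree by $\vs(k)+\vs(l)$, so it
annihilates $\zeta$ when this number is positive. In
\[
s_{2i,2i-1}(u)\,\zeta=\sum_{a,b}g_{ab}\,t_{2i,a}(u)\,
\bar t_{2i-1,b}(u^{-1})\,\zeta
\]
every term has maximal degree. Hence it is zero unless it has the weight
of $\zeta$, that is, unless $\{a,b\}=\{2i-1,2i\}$. The term with $b=2i$ is
also zero, since $\bar t_{2i-1,2i}$ raises the degree. The same applies to
$\bar s_{2i,2i-1}(u)$. Thus $\zeta$ is a highest vector, and the components
of its weight are
\begin{equation}\label{weight}
-\lambda_{2i}(u)\,\bar\lambda_{2i-1}(u^{-1})\qquad\text{and}\qquad
-\bar\lambda_{2i}(u)\,\lambda_{2i-1}(u^{-1}).
\end{equation}

For $c\in\CC^\times$ set $c'=c^{-1}q^{-2}$ and
\[
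\rho_c(u)=\qin\,\frac{1+cq^2u}{1+cu},\qquad\text{so that}\qquad
\rho_c(u^{-1})=\rho_{c'}(u)^{-1}.
\]
For $1\leqslant k\leqslant n$, consider $\Lambda^{n-k+1}$ with the action
\eqref{eval}, and give $\zeta_I$ the weight $\sum_{a\in I}\ve_a$. This is a
grading of the required kind by \eqref{tcartan}. The module is pointed,
with $\zeta=\zeta_I$ for $I=\{2k-1,2k+1,\dots,2n-1\}$. The series $\lambda_a$
and $\bar\lambda_a$ are the expansions of $\rho_c(u)$ for $a\in I$, and equal
$1$ otherwise. So both components \eqref{weight} are $-1$ for $i<k$, and
are expansions of $-\rho_c(u^{-1})$ for $i\geqslant k$. This weight satisfies
\eqref{long} and \eqref{short} with all $\phi_i=1$, with $P_i=1$ for
$i\ne k$, and with
\[
P_k(u)=1+c'u\quad\text{if } k\geqslant2,\qquad\qquad
P_1(u)=(1+cu)(1+c'u)\quad\text{if } k=1.
\]
Factoring $p$ in \eqref{Pp} shows that every symmetric polynomial is a
product of such quadratic factors. Hence any tuple $P_1,\dots,P_n$ as in the
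theorem is realized, with all $\phi_i=1$, by the weight
$(\eta(u);\bar\eta(u))$ of a tensor product $L$ of these modules.

Now let $(\mu(u);\bar\mu(u))$ satisfy \eqref{long} and \eqref{short} with the
same polynomials and with constants $\phi_i$. By \eqref{short}, the series
\[
g(u)=\phi_i\,\mu_i(u)/\eta_i(u),\qquad
\bar g(u)=\phi_i\,\bar\mu_i(u)/\bar\eta_i(u)
\]
do not depend on $i$. By \eqref{long}, $g(u)=\bar g(u^{-1})$, and so $g(u)$
is invertible. Tensor $L$ with the module \eqref{onedim}, placed in weight
zero, where $D={\rm diag}(\phi_1^{-1},1,\dots,\phi_n^{-1},1)$. By
\eqref{weight}, the resulting finite-dimensional module has a highest
vector $\zeta$ of weight $(\mu(u);\bar\mu(u))$. An irreducible quotient of
$\Y'_q(\spa_{2n})\,\zeta$ is a finite-dimensional irreducible representation
with this highest weight. By Proposition~\ref{prop:hw}, it is
$V(\mu(u);\bar\mu(u))$.

Finally, suppose that $C\,P(uq^2)/P(u)=C'\,Q(uq^2)/Q(u)$ with $C\ne 0$ and
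$P(0)=Q(0)=1$. Setting $u=0$ gives $C=C'$. Then the rational function $P/Q$
is invariant under $u\mapsto uq^2$, so it is constant and $P=Q$. This proves
the uniqueness of the $P_i(u)$ and of the ratios $\phi_{i-1}/\phi_i$.
\end{proof}

\end{document}
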